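\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\def\a{\alpha}
\def\EE{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\Un{\mathbf{1}}
\def\Cc{\mathcal{C}}
\def\bnu{\bar\nu}

\begin{document}

\title[Monotone likelihood ratios and monotone bridges]{Monotone likelihood ratios and monotone bridges for heavy-tailed convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the monotone likelihood ratio property for all driftless subordinators whose L\'evy measure is infinite with a log-convex density $\nu$. It holds iff the bridges increase with their endpoint, and iff the regularized ratio $\nu*\nu/\nu$ is non-decreasing. A parallel result for random walks extends the theorems of Karlin--Proschan and Efron beyond log-concavity. For a hyperbolically completely monotone density $f$, the conclusions of these two theorems hold iff $x^{3/2}f(x)$ is log-concave. We deduce criteria for multiplicative strong unimodality which contain Simon's theorem on positive stable laws, and the monotonicity of the canonical measures with weights $n^{-b}$ up to the critical value $b=3/2$.
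\end{abstract}

\maketitle

\section{The MLR property and convolution semigroups}

Let $X=(X_t)_{t\ge0}$ be a driftless subordinator whose L\'evy measure is infinite and has a density $\nu$, and set $\bnu(x)=\int_x^\infty\nu(y)\,dy$. For $t>0$ the variable $X_t$ has a density $p_t$, by Theorem 27.7 in \cite{Sa}. We say that $X$ has {\em monotone likelihood ratio} (MLR) if for all $0<s<t$
\begin{equation}
\label{MLR}
p_s(x)\,p_t(y)\;\ge\; p_s(y)\,p_t(x)\qquad\mbox{for almost all } x<y.
\end{equation}
This is total positivity of order two in time and space, in the sense of Karlin \cite{K}. We say that $X$ has {\em monotone bridges} if for all $0=t_0<\dots<t_m$ and every bounded continuous $\varphi$ which is non-decreasing in each variable,
$$\EE\left[\varphi(X_{t_1}-X_{t_0},\dots,X_{t_m}-X_{t_{m-1}})\;\vert\;X_{t_m}\right]$$
is a non-decreasing function of $X_{t_m}$. The first property says that a larger position is evidence of a later time. The second says that it makes all the increments stochastically larger.

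For random walks with log-concave steps, both properties are classical. The first is due to Karlin and Proschan \cite{KP} and the second to Efron \cite{E}. But log-concavity excludes heavy tails, as well as all infinite L\'evy measures. With heavy tails the properties may fail, because a large sum is typically produced by a single large step, and the other steps can shrink when this step appears.

The stable subordinators show where the boundary may lie. A positive variable with density $f$ is called {\em multiplicative strongly unimodal} (MSU) if $s\mapsto f(e^s)$ is log-concave, see \cite{CT}. Simon \cite{S1} proved that the positive $\a$-stable variable $Z_\a$ is MSU iff $\a\le1/2$, and by self-similarity this is also the condition for MLR. His result was later extended to higher orders of total positivity \cite{S2} and to hyperbolic complete monotonicity \cite{BS}. The three proofs factorize a power of $Z_\a$ into Beta and Gamma variables, which is specific to the stable case. In \cite{S1} the necessity of $\a\le 1/2$ is read on the second term of the expansion of the density at infinity, and it is asked in a remark whether a condition on two independent copies could give the sufficiency.

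As for conditional laws, Liggett \cite{L} gave sufficient conditions for Efron's property on the integers and applied them to Catalan weights, while Saumard and Wellner \cite{SW} studied it for two dependent variables. Rafferty, Chleboun and Grosskinsky \cite{RCG} disproved it for weights of order $n^{-b}$ with $b>3/2$, and gave numerical evidence and partial results for $b<3/2$. Monotone condensing dynamics with particular weights are constructed in \cite{FGS}.

We will show that for a large class of semigroups, everything is decided by the convolution square. If $\nu$ is positive and locally Lipschitz on $(0,\infty)$, introduce the continuous function
\begin{equation}
\label{rho}
\rho_\nu(x)\;=\;2\int_0^{x/2}\left(\frac{\nu(x-y)}{\nu(x)}-1\right)\nu(y)\,dy\;-\;2\,\bnu(x/2),\qquad x>0.
\end{equation}
For a probability density $f$ the same formula gives $\rho_f=(f*f)/f-2$, so that $\rho_\nu$ is a regularization of $(\nu*\nu)/\nu$.

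\begin{theorem}
\label{T1}
Let $X$ be a driftless subordinator whose L\'evy measure is infinite and has a log-convex density $\nu$ on $(0,\infty)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\rho_\nu$ is non-decreasing;
\item[(ii)] $X$ has monotone likelihood ratio;
\item[(iii)] $X$ has monotone bridges.
\end{itemize}
Under these conditions, $X_t$ is MSU for every $t>0$ if and only if $s\mapsto\nu(e^s)$ is log-concave.
\end{theorem}

Completely monotone functions are log-convex. The theorem hence covers every driftless subordinator with infinite L\'evy measure whose exponent is a complete Bernstein function, and in particular the driftless generalized Gamma convolutions of \cite{B}.

Theorem \ref{T1} will be deduced from a statement on random walks. Let $\Cc$ be the class of probability densities $f$ for which there are $0\le l<\infty$ and $l\le c\le\infty$ such that $f$ vanishes on $(-\infty,l]$, is positive and continuous on $(l,\infty)$, and is
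$$\mbox{log-concave on $(l,c)$ and log-convex on $(c,\infty)$.}$$
It contains the Gamma, Weibull, Pareto, lognormal, Beta prime and generalized inverse Gaussian densities. Let $S_n$ be the sum of $n$ independent variables with density $f$. Its density $f_n=f^{*n}$ is positive and continuous on $(nl,\infty)$ and vanishes elsewhere. For $x>nl$, the law $\pi_{n,x}$ of the steps given $S_n=x$ has density $f(y_1)\cdots f(y_n)/f_n(x)$ on the hyperplane $\{y_1+\dots+y_n=x\}$.

\begin{theorem}
\label{T2}
For $f\in\Cc$, consider the properties:
\begin{itemize}
\item[(i)] $f_2/f_1$ is non-decreasing on $(l,\infty)$;
\item[(ii)] $f_{n+1}/f_n$ is non-decreasing on $(nl,\infty)$ for every $n\ge1$;
\item[(iii)] for every $n\ge2$ and $nl<x<x'$, there is a coupling $(Y,Y')$ of $\pi_{n,x}$ and $\pi_{n,x'}$ such that $Y_i\le Y_i'$ for all $i$.
\end{itemize}
Then {\rm (i)} $\Leftrightarrow$ {\rm (ii)} $\Rightarrow$ {\rm (iii)}, and the three are equivalent when $l=0$. If {\rm (i)} holds and $S_1$ is MSU, then every $S_n$ is MSU.

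The three properties are also equivalent on $\{0,1,2,\dots\}$, for any positive sequence $f$ whose ratios $f(k+1)/f(k)$ are first non-increasing and then non-decreasing, either phase being possibly empty.
\end{theorem}

We end this introduction with a pointwise form of condition (i). Let $g$ be a positive $C^2$ function on $(0,\infty)$ such that $\int_0^\infty(1\wedge x)g(x)\,dx<\infty$, and set $\psi=g'/g$. Differentiating (\ref{rho}) gives
\begin{equation}
\label{rhoprime}
\rho_g'(x)\;=\;\frac{g(x/2)^2}{g(x)}\,\bigl(1-J_g(x)\bigr),
\end{equation}
where
$$J_g(x)\;=\;2\int_0^{x/2}\frac{g(y)\,g(x-y)}{g(x/2)^2}\,\bigl(\psi(x)-\psi(x-y)\bigr)\,dy.$$
Thus (i) means that $J_g\le1$ everywhere. Both factors in the integrand increase with $(\log g)''$, and this makes the condition easy to test.

\section{Some particular cases}

For $g$ as above, set
$$B_g(x)\;=\;x^2(\log g)''(x).$$
This function does not change when $g$ is multiplied by an exponential, and the inequality $B_g\le b$ means that $x^bg(x)$ is log-concave.

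\begin{proposition}
If $B_g\le3/2$ on $(0,\infty)$, then $\rho_g$ is non-decreasing. If $\liminf B_g>3/2$ at zero or at infinity, then it is not.
\end{proposition}

\begin{proof}
Let $0<y<x/2$ and $u=y/x$. If $B_g\le b$ on $[y,x]$, then $z^bg(z)$ is log-concave on this interval, whence
\begin{equation}
\label{two}
\frac{g(y)\,g(x-y)}{g(x/2)^2}\;\le\;\bigl(4u(1-u)\bigr)^{-b}\quad\mbox{and}\quad\psi(x)-\psi(x-y)\;\le\;\frac{b\,u}{x(1-u)}\cdot
\end{equation}
Both inequalities are reversed if $B_g\ge b$ on $[y,x]$. The function
$$j(b)\;=\;2b\int_0^{1/2}\bigl(4u(1-u)\bigr)^{-b}\,\frac{u\,du}{1-u}$$
increases strictly on $(0,2)$, and the substitution $v=u/(1-u)$ gives
$$j(3/2)\;=\;\frac38\int_0^1v^{-1/2}(1+v)\,dv\;=\;1.$$
If $B_g\le3/2$ everywhere, we obtain $J_g\le j(3/2)=1$ and conclude by (\ref{rhoprime}).

Suppose now $B_g\ge b$ near zero or near infinity, for some $b\in(3/2,2)$. Choose $\varepsilon>0$ such that the part of $j(b)$ coming from $u\in(\varepsilon,1/2)$ exceeds one, and then $x$ such that $B_g\ge b$ on $[\varepsilon x,x]$. The integrand of $J_g(x)$ is non-negative since $\psi$ increases on $[x/2,x]$, and the reverse of (\ref{two}) applies for $u>\varepsilon$. Hence $J_g(x)>1$.
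\end{proof}

For the $\a$-stable subordinator one has $B_\nu=1+\a$. The Proposition and Theorem~\ref{T1} give back the theorem of \cite{S1} with no factorization, and show in addition that {\em stable bridges are monotone iff $\a\le1/2$}. More generally, let
$$\nu(x)\;=\;e^{-\theta x}\int x^{-1-\a}\,m(d\a),$$
where $\theta\ge0$ and $m\neq0$ is a finite measure with compact support in $(0,1)$. Let $\a^*$ be the maximum of this support. Then $B_\nu(x)=1+\EE[A_x]+{\rm Var}\,A_x$, where the law of $A_x$ is proportional to $x^{-\a}m(d\a)$. If $\a^*\le1/2$ we have ${\rm Var}\,A_x\le\EE[(1/2-A_x)^2]\le1/2-\EE[A_x]$, and in all cases $B_\nu(0+)=1+\a^*$. The properties of Theorem \ref{T1} therefore hold iff $\a^*\le1/2$.

For the Lamperti-stable density $\nu(x)=e^{\beta x}(e^x-1)^{-1-\a}$ with $0<\a<1$ and $\beta<1+\a$, one finds
$$B_\nu(x)\;=\;(1+\a)\left(\frac{x/2}{\sinh(x/2)}\right)^2,$$
and the condition is again $\a\le1/2$.

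The Proposition is conclusive whenever $B_g$ is monotone. This happens for all hyperbolically completely monotone densities. Indeed, by Chapter 5 in \cite{B} these have the form
$$f(x)=Cx^{\beta-1}\exp\left(-a_1x-\frac{a_2}{x}-\int_{[1,\infty)}\!\!\log\frac{x+t}{1+t}\,\mu_1(dt)-\int_{[1,\infty)}\!\!\log\frac{x^{-1}+t}{1+t}\,\mu_2(dt)\right)$$
with $a_1,a_2\ge0$ and positive measures $\mu_1,\mu_2$, so that
$$B_f(x)\;=\;1-\beta-\frac{2a_2}{x}+\int\frac{x^2}{(x+t)^2}\,\mu_1(dt)+\int\left(\frac{t^2x^2}{(1+tx)^2}-1\right)\mu_2(dt)$$
is non-decreasing.

\begin{corollary}
Let $f$ be a positive $C^2$ probability density on $(0,\infty)$ such that $B_f$ is non-decreasing. Each of the properties of Theorem \ref{T2} holds iff $x^{3/2}f(x)$ is log-concave, and in this case every $S_n$ is MSU.

If moreover $f$ is regularly varying at infinity with index $-1-\a$, then these properties hold iff $\a\le1/2$, and iff every $S_n$ is MSU.
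\end{corollary}

\begin{proof}
The function $B_f$ changes sign at most once, from $-$ to $+$, so $f\in\Cc$ with $l=0$. The first equivalence follows from the Proposition and Theorem \ref{T2}. Set $\ell(s)=\log f(e^s)$ and $b(s)=B_f(e^s)=\ell''(s)-\ell'(s)$. Then $d(e^{-s}\ell''(s))=e^{-s}db(s)\ge0$. If $\ell''$ were positive at some point, $\ell$ would tend to $+\infty$ and $f$ would not be integrable. Hence $S_1$ is MSU, and Theorem \ref{T2} gives the assertion on $S_n$.

Under regular variation, the concavity of $\ell$ yields $\ell'(\infty)=-1-\a$. The function $\ell''=b+\ell'$ has a limit, which must then be zero, and so $B_f(\infty)=1+\a$. It remains to show that the $S_n$ cannot all be MSU when $\a>1/2$. Suppose they are. If $\a<1$, then $S_n/a_n\to Z_\a$ in law for suitable constants $a_n$, see Section 8.3 in \cite{BGT}. Log-concavity is preserved by weak limits, so $Z_\a$ would be MSU, which is false. If $\a\ge1$, then $S_n/a_n\to1$ in probability for suitable $a_n$, see Section 8.8 in \cite{BGT}. The log-concave functions $T_n(s)=\pb[S_n>a_ne^s]$ then satisfy $T_n(1)/T_n(-1)\to0$. This forces $\EE[S_n^{1+\a}]<\infty$ for large $n$, whereas $\EE[S_1^{1+\a}]=\infty$.
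\end{proof}

For instance, the theorems of Karlin--Proschan and Efron hold for the Pareto density $\a(1+x)^{-1-\a}$, and for Beta prime and inverse Gamma densities with tail index $\a$, exactly when $\a\le1/2$. They hold for the generalized inverse Gaussian density $Cx^{p-1}e^{-a_1x-a_2/x}$ exactly when $p\ge-1/2$. They fail for all lognormal densities and for all Weibull densities with shape less than one.

We finally consider the lattice case, where the $\pi_{n,x}$ are the canonical measures of $x$ particles on $n$ sites with weights $f$.

\begin{corollary}
Let $f$ be a sequence as in Theorem \ref{T2} such that $k^{3/2}f(k)$ is log-concave on $k\ge1$. Then the canonical measures increase stochastically with the number of particles, for every number of sites. This applies to $f(k)=k^{-b}$, $k\ge1$, with $0\le b\le3/2$ and any $f(0)>0$.
\end{corollary}

The value $3/2$ is optimal, since the proof of Theorem 2.4 in \cite{RCG} shows that the canonical measures are not ordered when $b>3/2$.

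\begin{proof}
For $N\ge1$ one has $f_2(N)/f(N)=2f(0)+R(N)$ with
$$R(N)\;=\;\frac1{f(N)}\sum_{k=1}^{N-1}f(k)f(N-k).$$
Since $f_2(0)/f(0)=f(0)$ and $R(1)=0$, we need to show $R(N+1)\ge R(N)$ for $N\ge2$. Set $r(k)=f(k+1)/f(k)$ and $p=\lfloor(N+1)/2\rfloor$, and write $i=\min(k,N-k)$ in the sums below. Adding one to the larger part in each decomposition of $N$, we get
$$f(N+1)R(N+1)\;=\;f(p)f(N+1-p)+\sum_{k=1}^{N-1}f(i)f(N+1-i).$$
Hence $R(N+1)-R(N)$ has the sign of $1-J_N(f)$, where
$$J_N(f)\;=\;\sum_{k=1}^{N-1}\frac{f(i)f(N+1-i)}{f(p)f(N+1-p)}\left(\frac{r(N)}{r(N-i)}-1\right).$$
The Catalan numbers $c(k)=\frac1k\binom{2k-2}{k-1}$ satisfy $R(N)=1$ for $N\ge2$, so that $J_N(c)=1$. For $k\ge2$,
$$\frac{c(k)^2}{c(k-1)c(k+1)}\;=\;1-\frac3{k(2k-1)}\;\le\;1-\frac{3}{2k^2}\;\le\;(1-k^{-2})^{3/2}.$$
Thus $c(k)$ and $k^{3/2}c(k)$ are log-convex, and $f/c$ is log-concave. In each term of $J_N(f)$ the first factor is positive, and both factors are at most the corresponding ones for $c$, which are non-negative. Therefore $J_N(f)\le1$. The last assertion holds because $(k/(k+1))^b$ is non-decreasing for $k\ge1$.
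\end{proof}

\section{Proofs of the Theorems}

We start with the necessity of (i) in Theorem \ref{T1}. A log-convex density $\nu$ is positive and locally Lipschitz. Setting $\nu_a=\nu\Un_{(a,\infty)}$, we see from (\ref{rho}) that for $x>2a$
\begin{equation}
\label{trunc}
\frac{(\nu_a*\nu_a)(x)}{\nu(x)}\;=\;\rho_\nu(x)+2\bnu(a)-2\int_0^a\left(\frac{\nu(x-y)}{\nu(x)}-1\right)\nu(y)\,dy.
\end{equation}
As $a\to0$, the last integral tends to zero locally uniformly in $x$, because $y\nu(y)$ is integrable near zero. Throughout, $u$ and $v$ will denote non-zero, non-negative smooth functions with compact support in $(0,\infty)$, the support of $u$ lying to the left of that of $v$. We write $\langle u,g\rangle=\int ug$. Property (\ref{MLR}) is equivalent to
\begin{equation}
\label{weak}
\EE[u(X_s)]\,\EE[v(X_t)]\;\ge\;\EE[v(X_s)]\,\EE[u(X_t)]
\end{equation}
for all such $u,v$.

\medskip

\noindent
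(ii) $\Rightarrow$ (i). The generator $Lu(x)=\int_0^\infty(u(x+y)-u(x))\nu(y)\,dy$ preserves the space of bounded smooth functions whose derivatives are all bounded. Iterating Dynkin's formula gives
$$\EE[u(X_t)]\;=\;t\,\langle u,\nu\rangle+\frac{t^2}2\,L^2u(0)+O(t^3),\qquad t\to0.$$
By dominated convergence and (\ref{trunc}),
\begin{align*}
L^2u(0)\;&=\;\iint\bigl(u(y+z)-u(y)-u(z)\bigr)\,\nu(y)\nu(z)\,dy\,dz\\
&=\;\lim_{a\to0}\,\langle u,\nu_a*\nu_a-2\bnu(a)\nu_a\rangle\;=\;\langle u,\rho_\nu\nu\rangle.
\end{align*}
By (\ref{weak}), the ratio $\EE[v(X_t)]/\EE[u(X_t)]$ is non-decreasing for small $t>0$. Its derivative at zero is thus non-negative, which reads
$$\frac{\langle u,\rho_\nu\nu\rangle}{\langle u,\nu\rangle}\;\le\;\frac{\langle v,\rho_\nu\nu\rangle}{\langle v,\nu\rangle}\cdot$$
Shrinking the two supports to points proves (i).

\medskip

\noindent
(iii) $\Rightarrow$ (i). Let $\chi:[0,\infty)\to[0,1]$ be continuous, non-decreasing and zero near the origin, and let $W_t=\chi(X_t)\chi(X_{2t}-X_t)$. By (iii),
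$$\EE[W_t\,u(X_{2t})]\;\EE[v(X_{2t})]\;\le\;\EE[W_t\,v(X_{2t})]\;\EE[u(X_{2t})].$$
Divide by $2t^3$ and let $t\to0$. Since $t^{-1}p_t\to\nu$ vaguely on $(0,\infty)$, we find
$$\langle u,(\chi\nu)*(\chi\nu)\rangle\,\langle v,\nu\rangle\;\le\;\langle v,(\chi\nu)*(\chi\nu)\rangle\,\langle u,\nu\rangle.$$
Letting $\chi$ increase to $\Un_{(a,\infty)}$ shows that the continuous function $(\nu_a*\nu_a)/\nu$ is non-decreasing. We obtain (i) from (\ref{trunc}) as $a\to0$.

\medskip

The sufficiency rests on two lemmas. The first one is where the shape of $f$ is used. It says that a single inequality, at the point where the last step carries the whole sum, orders the conditional laws of what precedes this step.

\begin{lemma}
\label{L1}
Let $f\in\Cc$, $n\ge2$ and $nl<x<x'$. Let $q_{n,x}(y)=f_{n-1}(y)f(x-y)/f_n(x)$ be the density of $S_{n-1}$ given $S_n=x$. If
$$\frac{f_n(x)}{f(x)}\;\le\;\frac{f_n(x')}{f(x')},$$
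then $q_{n,x}$ is stochastically smaller than $q_{n,x'}$.
\end{lemma}

\begin{proof}
Set $h=x'-x$ and consider the continuous function $z\mapsto\log f(z+h)-\log f(z)$ on $(l,\infty)$. It is non-increasing for $z\le c-h$, convex for $c-h\le z\le c$, and non-decreasing for $z\ge c$. Its sublevel sets are therefore intervals. In particular, with $\gamma=f_n(x')/f_n(x)$, the set
$$I\;=\;\{z>l:\;f(z+h)\le\gamma f(z)\}$$
is an interval, and it contains $x$ by assumption. Let $z_0=\inf I$ and write
$$q_{n,x'}(y)-q_{n,x}(y)\;=\;\frac{f_{n-1}(y)}{f_n(x')}\,\bigl(f(z+h)-\gamma f(z)\bigr),\qquad z=x-y.$$
If $0<y<x-z_0$, then $z\in I$ and the difference is non-positive. If $y>x-z_0$, then either $z\le l$ and $f(z)=0$, or $z>l$ and $z\notin I$, and the difference is non-negative in both cases. Two probability densities which cross in this way are stochastically ordered.
\end{proof}

The second lemma reduces Efron's property to two variables. Reductions of this kind, obtained by coupling Markov chains which redistribute mass between coordinates, go back to Liggett \cite{L}. We use an optimal coupling instead, which avoids any convergence argument.

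\begin{lemma}
\label{L2}
Let $f\in\Cc$. If $q_{2,s}$ is stochastically non-decreasing in $s>2l$, then property {\rm (iii)} of Theorem \ref{T2} holds.
\end{lemma}

\begin{proof}
Let $Q_s$ be the quantile function of $q_{2,s}$ and let $U$ be uniform on $(0,1)$. Since $q_{2,s}$ is symmetric about $s/2$, the pair
$$\bigl(Q_s(U),\,s-Q_s(U)\bigr)\;=\;\bigl(Q_s(U),\,Q_s(1-U)\bigr)$$
has law $\pi_{2,s}$, and both of its coordinates are non-decreasing in $s$.

The couplings of $\pi_{n,x}$ and $\pi_{n,x'}$ form a weakly compact set of measures carried by a fixed compact set. We can hence choose one, say $(Y,Y')$, which minimizes
$$\EE\Bigl[\,\sum_{k=1}^n(D_k)_+\Bigr],\qquad D=Y-Y'.$$
Fix $i\neq j$, set $s=Y_i+Y_j$ and $s'=Y_i'+Y_j'$, and take $U$ independent of $(Y,Y')$. Replace $(Y_i,Y_j)$ by $(Q_s(U),s-Q_s(U))$ and $(Y_i',Y_j')$ by $(Q_{s'}(U),s'-Q_{s'}(U))$. This gives another coupling, because the law of $(Y_i,Y_j)$ given the other coordinates of $Y$ is $\pi_{2,s}$, and similarly for $Y'$.

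The two new differences cannot have opposite signs, and their sum is $s-s'=D_i+D_j$. Their contribution to the cost is thus $(D_i+D_j)_+$. This is at most $(D_i)_++(D_j)_+$, with strict inequality when $D_iD_j<0$. By minimality, $D_iD_j\ge0$ almost surely for all $i,j$. As $D_1+\dots+D_n=x-x'<0$, all the $D_k$ are non-positive.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T2}.} Clearly (ii) implies (i). Assume (i), and set $R_k=f_{k+1}/f_k$ on $(kl,\infty)$. Let $n\ge2$ and suppose that $R_1,\dots,R_{n-1}$ are non-decreasing. Then so is $f_n/f=R_1\cdots R_{n-1}$ on $(nl,\infty)$, and by Lemma \ref{L1} the density $q_{n,x}$ increases stochastically with $x$. Since $f_{n+1}=f_n*f$, we have
\begin{equation}
\label{rec}
R_n(x)\;=\;\int R_{n-1}(y)\,q_{n,x}(y)\,dy,
\end{equation}
so that $R_n$ is non-decreasing. This proves (ii) by induction. Property (iii) follows from Lemma \ref{L1} with $n=2$ and Lemma \ref{L2}.

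Conversely, suppose $l=0$ and (iii). For each $\varepsilon>0$ the quotient $\int_0^\varepsilon q_{2,x}(y)\,dy\big/\int_0^\varepsilon f(y)\,dy$ is non-increasing in $x$. It tends to $f(x)/f_2(x)$ as $\varepsilon\to0$, whence (i).

Suppose next that (i) holds and that $S_1$ is MSU. For $0<\theta<1$ the function $y\mapsto f(\theta y)/f(y)$ is non-negative and non-decreasing on $(l,\infty)$. A change of variable gives
$$\frac{f_n(\theta x)}{f_n(x)}\;=\;\theta^{n-1}\int\prod_{k=1}^n\frac{f(\theta y_k)}{f(y_k)}\;\pi_{n,x}(dy),\qquad x>nl,$$
and this is non-decreasing in $x$ by (iii). Since $\theta$ is arbitrary and $f_n$ is continuous on $(nl,\infty)$, the function $s\mapsto f_n(e^s)$ is log-concave.

On the integers it is enough to take $x'=x+1$ in Lemma \ref{L1}. The set $I=\{z\ge0:f(z+1)\le\gamma f(z)\}$ is then an interval by hypothesis, and the difference $q_{n,x+1}(y)-q_{n,x}(y)$ is non-positive for $y\le x-\min I$ and non-negative beyond. Lemma \ref{L2} and (\ref{rec}) are unchanged, the identity $s-Q_s(U)=Q_s(1-U)$ holding almost surely. Finally, (iii) implies (i) because $q_{2,x}(0)=f(0)f(x)/f_2(x)$. \qed

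\medskip

\noindent
{\bf End of the proof of Theorem \ref{T1}.} Assume (i). By log-convexity, $\nu(x-y)/\nu(x)$ is non-increasing in $x>y$. Hence (\ref{trunc}) shows that $(\nu_a*\nu_a)/\nu$ is non-decreasing on $(2a,\infty)$. This function is non-negative and vanishes on $(a,2a]$. The probability density $\nu_a/\bnu(a)$, which belongs to $\Cc$ with $l=c=a$, therefore satisfies (i), (ii) and (iii) of Theorem \ref{T2}.

Let $X^a_t$ be the position of the corresponding random walk after $\lfloor t\bnu(a)\rfloor$ steps. Since $\bnu(a)\to\infty$ as $a\to0$, we have
$$\EE[e^{-\lambda X_t^a}]\;=\;\left(1-\frac1{\bnu(a)}\int_a^\infty(1-e^{-\lambda y})\,\nu(y)\,dy\right)^{\lfloor t\bnu(a)\rfloor}\;\longrightarrow\;\EE[e^{-\lambda X_t}]$$
for all $\lambda\ge0$. By independence of the increments, the finite-dimensional laws of $X^a$ converge to those of $X$. For fixed $0<s<t$ and small $a$, inequality (\ref{weak}) holds for $X^a$ by Theorem \ref{T2} (ii). It passes to the limit, and so $X$ has MLR.

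Now fix $t_0,\dots,t_m=t$ and $\varphi$ as in the definition of monotone bridges, and let $\Delta^a$ and $\Delta$ be the vectors of increments of $X^a$ and $X$. By Theorem \ref{T2} (iii), for small $a$ there is a non-decreasing function $g_a$ on $\rl$, bounded by $\sup|\varphi|$, such that
\begin{equation}
\label{cond}
\EE[\varphi(\Delta^a)\,w(X^a_t)]\;=\;\EE[g_a(X_t^a)\,w(X_t^a)]
\end{equation}
for every bounded continuous $w$. By Helly's theorem, along some sequence $a\to0$ the $g_a$ converge to a non-decreasing function $g$ at its continuity points. By monotonicity, $g_a(x_a)\to g(x)$ whenever $x_a$ tends to such a point $x$. Since $X_t$ has no atoms, we may pass to the limit in (\ref{cond}), and we get $\EE[\varphi(\Delta)\,\vert\,X_t]=g(X_t)$. Thus $X$ has monotone bridges.

If $s\mapsto\nu(e^s)$ is log-concave, the steps of $X^a$ are MSU. By Theorem \ref{T2} the law of $\log X_t^a$ is log-concave for small $a$, and so is its weak limit, the law of $\log X_t$. Conversely, suppose that every $X_t$ is MSU. The measures $t^{-1}\pb[\log X_t\in ds]$ are then log-concave, and they converge vaguely to $e^s\nu(e^s)\,ds$ as $t\to0$. The inequality $\mu((I+I')/2)^2\ge\mu(I)\mu(I')$ for compact intervals passes to this limit, so that $s\mapsto\nu(e^s)$ is log-concave. \qed

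\begin{remarks}
(a) By Theorem 2.6 in \cite{JP}, independent variables are negatively associated given their sum as soon as each proper subfamily increases stochastically with its own sum. Under condition (i) of either theorem, the increments of the bridges are hence negatively associated. This applies to stable bridges with $\a\le1/2$. For random walks, (\ref{rec}) also gives $R_n(x)\le R_{n-1}(x)$, which is the log-concavity of $n\mapsto f_n(x)$.

\smallskip

\noindent
(b) Some assumption on the shape of $f$ is needed in Theorem \ref{T2}. If $f$ is uniform on $(1,1.1)\cup(1.9,2)$, then $S_1$ and $S_2$ are ordered in likelihood ratio because their supports are ordered. But $S_2$ and $S_3$ are not, since $f_2(3.2)=0<f_3(3.2)$ and $f_3(3.85)=0<f_2(3.85)$.

\smallskip

\noindent
(c) Two questions are left open. We do not know whether the log-concavity of $x^{3/2}f(x)$ implies property (ii) of Theorem \ref{T2} outside the class $\Cc$. Our results are also limited to order two: we do not know whether, for a completely monotone L\'evy density, total positivity of order $n\ge3$ is decided by the first $n$ regularized convolution powers.
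\end{remarks}

\end{document}
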